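\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Hol}{\operatorname{Holant}}
\newcommand{\Norm}{\operatorname{Norm}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\F}{\mathcal F}
\newcommand{\Q}{\overline{\mathcal Q}}
\newcommand{\Sy}{\mathcal S}
\newcommand{\ii}{\mathfrak i}
\newcommand{\red}{\le^p_T}

\begin{document}
\title{\bf Complexity Classification of the Sign Problem for the Eight-Vertex Model and Holant Problems with Parity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that cancellation makes approximate counting as hard as exact counting for all Boolean Holant problems with a parity condition. Let $\F$ be any finite set of algebraic complex-valued signatures with parity, of arbitrary arities. Then $\Hol(\neq_2\mid\F)$ is computable in polynomial time, or it is sign-free, or its modulus is \#P-hard to approximate. No auxiliary signatures are assumed. For the eight-vertex model with eight complex weights the criterion is explicit. Moreover, approximation is NP-hard at every point outside the exactly solvable classes and the nonnegative disordered phase.
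\end{abstract}

\section{Introduction}

The question studied here arises both in physics and in complexity theory. In physics, a partition function with signed or complex weights has a \emph{sign problem}: its terms cancel, and sampling no longer estimates it. Sometimes a change of basis removes the cancellation, and one would like to know when this happens. In complexity theory, the dichotomy theorems for counting problems are proved by interpolation, which needs exact values. They leave open whether a \#P-hard partition function is still hard when a rough estimate is enough.

For exact computation the Boolean picture is now complete. Cai and Fu~\cite{CF} classified the eight-vertex model for all complex weights. Their theorem was a base case in the real Holant dichotomy of Shao and Cai~\cite{SC}, and Liu, Meng and Wang~\cite{LMW} recently classified all complex-valued Boolean Holant problems. The planar eight-vertex model is classified in~\cite{FCST}.

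Work on approximating the eight-vertex model has concentrated on nonnegative weights. Under arrow reversal symmetry, Cai, Liu, Lu and Yu~\cite{CLLY} proved hardness in the ordered phases and gave an FPRAS in part of the disordered phase. Cai and Liu~\cite{CL} reduced a larger part to counting perfect matchings, which now has an FPRAS~\cite{OAI}. Chen and Liu~\cite{ChL} gave an FPRAS for the disordered six-vertex model. For signed and complex weights, the closest results concern spin models. Goldberg and Jerrum~\cite{GJ} proved \#P-hardness of the sign of the Tutte polynomial in large regions. Goldberg and Guo~\cite{GG} and Galanis, Goldberg and Herrera-Poyatos~\cite{GGH} proved \#P-hardness of approximating the modulus of the complex Ising model. The Ising model is a one-parameter subfamily of the eight-vertex model.

We treat every problem $\Hol(\neq_2\mid\F)$ in which each signature of $\F$ is supported on strings of one parity. This class contains the six-vertex and eight-vertex models, weighted Eulerian orientations and weighted perfect matchings. We prove that, unless $\F$ is sign-free, the exact value can be computed from an oracle that estimates its modulus within a factor of two. This reduction uses no dichotomy theorem. Together with~\cite{LMW} it gives the trichotomy stated in the abstract. For the eight-vertex model we list the sign-free points. The list includes signed models whose sign problem disappears under a holographic transformation.

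Several ingredients are borrowed. Recovering an exact ratio by searching for a zero is the method of~\cite{GJ,GG,GGH}. Exponentially accurate gadgets play the same role in~\cite{BGGS}. M\"obius transformations on binary signatures come from~\cite{CF}, and gadget sequences converging to a parity signature appear in~\cite{CL}. The main difficulty here is that, without auxiliary signatures, there may be no parameter in which to search. We analyze the closure of the set of 4-ary gadgets. Whenever it contains an equality in a suitable basis, a gadget on $K_4$ corrects errors quadratically and makes that equality usable. When it contains none, we show that its structure is rigid enough to compute the partition function or to determine its argument.

Two questions remain open. We do not give an FPRAS for the whole nonnegative disordered phase, which was asked for in~\cite{CLLY}. We show that it is the only part of the eight-vertex parameter space where an FPRAS is still in question. For higher arities, we do not classify approximation inside the sign-free case.

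\section{Preliminaries}

We write $\ii=\sqrt{-1}$ and $S^1$ for the unit circle. The Hamming weight of a string $s$ is $|s|$, and its complement is $\bar s$.

\subsection{Background}

A \emph{signature} is a function $f:\{0,1\}^k\to\mathbb C$. It \emph{has parity} $\operatorname{par}(f)\in\{0,1\}$ if $|s|\equiv\operatorname{par}(f)\pmod 2$ whenever $f(s)\ne0$. Throughout, $\F$ is a fixed finite set of algebraic signatures, each having a parity.

A \emph{grid} $\Omega$ is a multigraph $(V,E)$, with loops allowed, in which each vertex $v$ carries a signature $f_v\in\F$. The inputs of $f_v$ are the half-edges at $v$, which we call \emph{ports}. An assignment gives opposite values to the two ports of each edge, so each edge $e$ is a Boolean variable $x_e$. The \emph{term} of an assignment is the product of the vertex values, and $Z(\Omega)$ is the sum of all terms. Computing $Z(\Omega)$ is the problem $\Hol(\neq_2\mid\F)$. We also allow vertices labeled $\neq_2$, which only subdivide edges. A cycle of such vertices is a \emph{free loop}.

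A grid is \emph{admissible} if $\sum_v\operatorname{par}(f_v)\equiv|E|\pmod2$. In any other grid all terms vanish. A \emph{gauge transformation} replaces every $f(s)$ by $\gamma^{|s|}f(s)$, for a fixed algebraic $\gamma\ne0$. It multiplies $Z(\Omega)$ by $\gamma^{|E|}$, so we may apply it freely.

We call this description the \emph{first basis}. After any gauge transformation we may pass to the \emph{second basis}, by the holographic transformation
\[
\hat f(s)=2^{-k/2}\,\ii^{|s|}\sum_{u\in\{0,1\}^k}(-1)^{s\cdot u}f(u).
\]
It preserves $Z(\Omega)$ and turns every edge into $=_2$. We have $\hat f(\bar s)=\ii^k(-1)^{\operatorname{par}(f)+|s|}\hat f(s)$. Multiplying over the vertices gives the following fact.
\begin{equation}\label{flip}
\text{In the second basis, complementary assignments of an admissible grid have equal terms.}
\end{equation}

\begin{theorem}[\cite{LMW}]\label{exact}
For every finite set $\mathcal G$ of algebraic Boolean signatures, $\Hol(=_2\mid\mathcal G)$ is computable in polynomial time or is \#P-hard.
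\end{theorem}

By the second basis, the same holds for $\Hol(\neq_2\mid\F)$. The \emph{eight-vertex model} is the case $\F=\{f\}$ with
\begin{equation}\label{matrix}
M(f)=\left[\begin{smallmatrix}a&0&0&b\\0&c&d&0\\0&w&z&0\\y&0&0&x\end{smallmatrix}\right],
\end{equation}
where rows are indexed by $x_1x_2$ and columns by $x_3x_4$, in lexicographic order. Its partition function depends on $a$ and $x$ only through $ax$. Cai and Fu~\cite[Theorem 3.1]{CF} give an explicit list of tractable classes and prove \#P-hardness outside them. We need only that the list includes all $f$ that, after a gauge transformation, are affine or of product type.

\subsection{Gadget Construction}

A \emph{gadget} is a grid with dangling ports, and we identify it with its signature. We only use binary gadgets supported on $\{01,10\}$ and 4-ary gadgets of the form~\eqref{matrix}. Cutting one or two edges of an admissible grid gives a gadget of this kind, called the \emph{environment} of those edges.

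A nonzero binary gadget $g$ defines the \emph{field} $t=g_{10}/g_{01}\in\mathbb C\cup\{\infty\}$. Up to a scalar, inserting it in an edge $e$ multiplies each term by $t^{x_e}$. Let $T$ be the set of all fields. The elements of $T$ other than $0$ and $\infty$ form a multiplicative group. Let $\Q$ be the closure of the set of scalar multiples of 4-ary gadgets.

In~\eqref{matrix}, $(a,x)$ is the \emph{outer pair}, and $(b,y),(c,z),(d,w)$ are the \emph{inner pairs}. Their products are
\[
\pi_0=ax,\qquad \pi_1=by,\qquad \pi_2=cz,\qquad \pi_3=dw .
\]
Permuting ports permutes the three inner pairs arbitrarily, possibly reversing some of them. The \emph{inner matrix} is $\left[\begin{smallmatrix}c&d\\w&z\end{smallmatrix}\right]$. A $2\times2$ matrix is \emph{degenerate} if it is singular, diagonal or anti-diagonal. A 4-ary signature is \emph{decomposable} if it is a tensor product of two binary signatures. The signature $\neq_4$ is the indicator of $\{0011,1100\}$.

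To \emph{double} a 4-ary signature, take two copies and join port 3 to port 3 and port 4 to port 4, through fields $t_1$ and $t_2$. With $s=t_1t_2$, the result $g$ has entries
\begin{align*}
g_{0000}&=ab(1+s),& g_{0011}&=\pi_0+\pi_1s,& g_{0101}&=cd(t_1+t_2),& g_{0110}&=\pi_2t_2+\pi_3t_1,\\
g_{1111}&=xy(1+s),& g_{1100}&=\pi_1+\pi_0s,& g_{1010}&=wz(t_1+t_2),& g_{1001}&=\pi_3t_2+\pi_2t_1,
\end{align*}
and products
\begin{equation}\label{double}
\begin{aligned}
\pi_0'&=\pi_0\pi_1(1+s)^2,&\qquad \pi_1'&=\pi_0'+s(\pi_0-\pi_1)^2,\\
\pi_2'&=\pi_2\pi_3(t_1+t_2)^2,& \pi_3'&=\pi_2'+s(\pi_2-\pi_3)^2 .
\end{aligned}
\end{equation}

\subsection{Sign-Free Signature Sets}

\begin{definition}
$\F$ is \emph{cancellation-free} in a basis if, in each admissible grid, all nonzero terms in that basis have the same argument. It has \emph{fixed phase} if $Z(\Omega)\overline{Z(\Omega')}\ge0$ whenever $\Omega$ and $\Omega'$ use each signature of $\F$ equally often. It is \emph{sign-free} if it has fixed phase, or is cancellation-free in the first basis, or is cancellation-free in the second basis for some gauge.
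\end{definition}

In the cancellation-free case, $|Z|$ is a sum of nonnegative terms. It can then be approximated in randomized polynomial time with an NP oracle~\cite{St}.

\subsection{Approximation}

The problem $\Norm(\F)$ asks for a rational $r$ with $|Z(\Omega)|/2\le r\le2|Z(\Omega)|$. In particular its solution tells whether $Z(\Omega)=0$. By taking disjoint copies of $\Omega$, the factor 2 can be replaced by any constant larger than 1, or by $2^{|V|^{1-\delta}}$ for any fixed $0<\delta<1$. We say that $\F$ is \emph{robust} if
\[
\Hol(\neq_2\mid\F)\red\Norm(\F).
\]

All values of grids lie in a fixed number field and have polynomial bit size. Hence a nonzero value has modulus at least $2^{-\mathrm{poly}}$. Also, a ratio of two values can be recovered exactly from polynomially many of its digits~\cite{KLL}.

We say that $\F$ \emph{implements} $g$ if, in time polynomial in $k$, one can construct a gadget $g_k$ and a scalar $\kappa_k\ne0$ with $\|g_k/\kappa_k-g\|\le2^{-k}$. If $g$ is algebraic, then $\Norm(\F\cup\{g\})\red\Norm(\F)$. Indeed, for polynomially large $k$ the error caused by substituting $g_k/\kappa_k$ is far below the smallest possible nonzero value.

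\section{Main Theorem and Proof Outline}

\begin{theorem}\label{main}
Every finite set $\F$ of algebraic signatures with parity is robust or sign-free.
\end{theorem}

\begin{corollary}
For every such $\F$, the problem $\Hol(\neq_2\mid\F)$ is computable in polynomial time, or $\F$ is sign-free, or $\Norm(\F)$ is \#P-hard.
\end{corollary}

The corollary follows from Theorems~\ref{main} and~\ref{exact}. We now state the explicit form for the eight-vertex model.

Call $f$ \emph{nonnegative} if some nonzero multiple of $f$ has $b,c,d,w,y,z\ge0$ and $ax\ge0$. Call it \emph{disordered} if each of the four numbers $|\pi_j|^{1/2}$ is at most the sum of the other three.

Suppose that $(y,z,w)=\epsilon(b,c,d)$ with $\epsilon=\pm1$. Choose $a$ and $x$ with the given product so that $x=\epsilon a$; there are at most two choices. If $\epsilon=1$, then $\hat f$ is supported on strings of even weight, satisfies $\hat f(\bar s)=\hat f(s)$, and is determined by
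\begin{equation}\label{hat}
(\hat f_{0000},\hat f_{0011},\hat f_{0101},\hat f_{0110})=(A,B,C,D)=\tfrac12(a{+}b{+}c{+}d,\ c{+}d{-}a{-}b,\ b{+}d{-}a{-}c,\ b{+}c{-}a{-}d).
\end{equation}
If $\epsilon=-1$, then $\hat f$ is supported on strings of odd weight and satisfies $\hat f(\bar s)=-\hat f(s)$. It is determined by its values $v_1,\dots,v_4$ on the four strings of weight one. Write $f\in\mathcal H$ if, for one of the choices, a nonzero multiple of $\hat f$ is real and satisfies one of the following conditions:
\begin{itemize}
\item[(H1)] $\epsilon=1$ and $A,B,C,D\ge0$;
\item[(H2)] $\epsilon=1$, $A=0$ and $BCD=0$;
\item[(H3)] $\epsilon=-1$ and $v_iv_j\le0$ for all $i\ne j$.
\end{itemize}

\begin{theorem}\label{eight}
Let $f$ be an algebraic signature of the form~\eqref{matrix} outside the tractable classes of~\cite{CF}.
\begin{enumerate}
\item If $f$ is nonnegative or $f\in\mathcal H$, then $\Norm(f)$ is solvable in randomized polynomial time with an NP oracle. Otherwise $\Norm(f)$ is \#P-hard.
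\item $\Norm(f)$ is NP-hard unless $f$ is nonnegative and disordered.
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{main} has three cases.
\begin{description}
\item[Case I: $T\not\subseteq S^1$.] Powers of a field pin an edge. With pinning, either no cancellation occurs or the oracle recovers exact ratios (Section~\ref{sec:mobius}).
\item[Case II: $T\subseteq S^1$ and $\neq_4\,\in\Q$.] We implement $\neq_4$ and pin edges relative to a reference variable (Section~\ref{sec:eq}). The argument of Case I then applies.
\item[Case III: $T\subseteq S^1$ and $\neq_4\,\notin\Q$.] We show that the 4-ary gadgets are degenerate, or produce an equality in the second basis, or are all nonnegative six-vertex signatures (Sections~\ref{sec:rev} and~\ref{sec:circle}). Each alternative makes $\F$ robust or sign-free.
\end{description}

\section{Exact Values via M\"obius Transformations}\label{sec:mobius}

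Fix one of the bases. A \emph{pin} is a constraint $x_e=0$ or $x_e=1$. A \emph{tie} is a constraint $x_e=x_{e'}$ or $x_e\ne x_{e'}$. To \emph{splice} two disjoint objects is to tie a variable of one to a variable of the other. A \emph{network} is obtained from admissible grids by pins and splices.

We say that $\F$ \emph{supports pinning} if $|Z(N)|$ can be approximated within a factor of 2, for every network $N$, in polynomial time with an oracle for $\Norm(\F)$. It \emph{supports ties} if this remains true when arbitrary ties are also allowed.

For a variable of $N$, let $Z_0$ and $Z_1$ be the sums with that variable fixed to 0 and 1. Let $U$ be the set of all ratios $Z_1/Z_0$ and $Z_0/Z_1$ that occur, excluding $0/0$. Splicing multiplies ratios. So $U\setminus\{0,\infty\}$ is empty or a group, and its elements can be applied as fields to any variable. The \emph{table} of two variables is the $2\times2$ matrix of sums obtained by fixing both.

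The next lemma uses a standard factorization criterion for multilinear polynomials; compare~\cite{SV}.

\begin{lemma}\label{factor}
Let $\Lambda$ be an infinite set of nonzero numbers. Suppose that all tables of $N$ are degenerate whenever fields from $\Lambda$ are applied to its variables. Let $P(t)=\sum_\sigma w(\sigma)\prod_et_e^{\sigma_e}$, where $w(\sigma)$ is the term of $\sigma$. If $P\ne0$, then $P$ is a monomial times a product of binomials in disjoint sets of variables. The two terms of each binomial give complementary values to its variables.
\end{lemma}

\begin{proof}
Since $P$ is multilinear, its irreducible factors use disjoint sets of variables. Let $t_e$ and $t_{e'}$ occur in the same factor $G=G_{00}+G_{10}t_e+G_{01}t_{e'}+G_{11}t_et_{e'}$. The table of $e,e'$ is a polynomial function of the other fields, and it is degenerate on a Zariski dense set. Hence it is identically singular, identically diagonal or identically anti-diagonal. In the first case $G_{00}G_{11}=G_{01}G_{10}$, and $G$ is reducible by Gauss's lemma. So $\sigma_e+\sigma_{e'}\bmod 2$ is constant over the terms of $G$. This holds for all pairs of variables in $G$, which proves the claim.
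\end{proof}

\begin{lemma}\label{pin}
Suppose that $\F$ supports pinning in some basis.
\begin{enumerate}
\item[(a)] If $U\subseteq[0,\infty]$, then $\F$ is cancellation-free in that basis.
\item[(b)] If $U$ is finite, or if all tables of all networks are degenerate, then $\F$ is robust.
\item[(c)] Otherwise every positive number is a limit of elements of $U$. If in addition $U\not\subseteq[0,\infty]$, then $\F$ is robust.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Use induction on the number of unpinned variables. Neither $Z_0$ nor $Z_1$ involves cancellation, and if both are nonzero then they have the same argument.

For (b) and (c) it suffices to compute $\rho=Z_1/Z_0$ exactly whenever $Z_0Z_1\ne0$. The oracle detects zeros, and $Z(N)=(1+\rho)Z_0$, so we can then pin the variables one at a time.

(b) If $U$ is finite, then its nonzero finite elements are roots of unity. Among these $t$, the quantity $|Z_0+tZ_1|$ is largest exactly at $t=1/\rho$. A fixed relative accuracy identifies this $t$.

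Suppose that $U$ is infinite and all tables are degenerate. Lemma~\ref{factor} applies. Pin each of the other variables in turn, whenever this can be done while keeping $Z_0Z_1\ne0$. By the factorization, $\rho$ does not change, and the variables left unpinned are those in the binomial of the chosen variable. Zero tests find their values. Now $Z_0$ and $Z_1$ are single terms, which we evaluate.

(c) Take a nondegenerate table $K$. It has at most one zero entry, so after exchanging columns we may assume $K_{00}K_{10}\ne0$. Applying a field $t$ to the second variable gives, at the first variable, the ratio
\[
\varphi(t)=\frac{K_{10}+K_{11}t}{K_{00}+K_{01}t}.
\]
This M\"obius transformation maps $U$ into $U$, and $\varphi(0)\ne0,\infty$.

We claim that $U$ contains some $\tau$ with $0<|\tau|<1$. If not, $\varphi$ maps infinitely many points of $S^1$ into $S^1$, so it preserves $S^1$. Then $\varphi(0)\in U$ lies off the circle, a contradiction.

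If all finite elements of $U$ are real, put $\mathbb F=\mathbb R$ and square $\tau$ to make it positive. Otherwise put $\mathbb F=\mathbb C$. If $\tau$ is real in this case, replace it by $u\tau^j$, with $u\in U$ non-real and $j$ large. For some $\gamma\ne0$ we have
\[
\ell_k:=\log\bigl(\varphi(\tau^k)/\varphi(0)\bigr)=\gamma\tau^k\bigl(1+O(|\tau|^k)\bigr).
\]
The field $e^{\pm\ell_k}$ is the ratio of a network of size $O(k)$. For all large $k$, the vector $\ell_k$ (if $\mathbb F=\mathbb R$) or the pair $\ell_k,\ell_{k+1}$ (if $\mathbb F=\mathbb C$) generates a lattice in $\mathbb F$. Its generators have length $\Theta(|\tau|^k)$, and its covering radius is $O(|\tau|^k)$. Round successively in these lattices. This writes any $\xi\in\mathbb F$ with $|\xi|\le m$, up to an error $2^{-m}$, as an integer combination of $\ell_k$ with $k=O(m)$ and total coefficient size $O(m)$. Thus a network of polynomial size approximates the field $e^\xi$. This proves the first assertion.

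If $U\not\subseteq[0,\infty]$, we can approximate every nonzero field in $\mathbb F$ in this way. When $\mathbb F=\mathbb R$ we multiply by one fixed negative element of $U$. The unknown $\rho$ lies in $U$, hence in $\mathbb F$. Suppose it is known to lie in a ball of radius $\delta$; initially $\delta=2^{\mathrm{poly}}$. Construct a constant number of fields $-t_j$ such that every point of the ball is within $\delta/10$ of some $t_j$. We can keep $|t_j|\ge\delta/100$. The oracle estimates
\[
|Z_1-t_jZ_0|=|Z_0|\,|\rho-t_j|
\]
within a factor of 2. The $t_j$ with the smallest estimate is within $\delta/2$ of $\rho$. After polynomially many rounds we recover $\rho$ exactly.
\end{proof}

\section{Equality Gadgets}\label{sec:eq}

A signature of the form~\eqref{matrix} is \emph{reversible} if $a=x$, $b=y$, $c=z$ and $d=w$. We then write it as $p=(p_0,p_1,p_2,p_3)=(a,b,c,d)$. Put $E_\pm=(\pm1,1,1,1)$. By~\eqref{hat}, $\hat E_+$ is a multiple of $=_4$. The gauge $\gamma=\ii$ changes the sign of $p_0$, up to an overall scalar, and so exchanges $E_+$ and $E_-$.

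\begin{lemma}\label{k4}
If $\neq_4\,\in\Q$, then $\F$ implements $\neq_4$. If $E_+$ is a limit of multiples of reversible gadgets, then $\F$ implements $=_4$ in the second basis.
\end{lemma}

\begin{proof}
Let $g$ be a multiple of a gadget, within $\varepsilon$ of $\neq_4$. Place $g$ on the four vertices of $K_4$, leaving one dangling port at each vertex. Orient $K_4$ with out-degrees $2,2,1,1$, and orient the dangling ports so that every vertex has two outgoing and two incoming ports. At two vertices let the outgoing ports be 1 and 2. At the other two let them be 3 and 4.

The two assignments that follow or reverse this orientation both have weight $g_{0011}^2g_{1100}^2$. Call a vertex \emph{bad} if it neither follows nor reverses the orientation. Any other assignment of nonzero weight has at least two bad vertices. Indeed, three good vertices are pairwise adjacent, so they make the same choice. This fixes three ports of the fourth vertex, and parity fixes its last port.

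After normalizing and ordering the ports, the new gadget is within $O(\varepsilon^2)$ of $\neq_4$. Start with a fixed, sufficiently accurate $g$ and iterate $O(\log k)$ times. This gives accuracy $2^{-k}$ with polynomial size.

In the second basis, a reversible gadget is supported on strings of even weight and is invariant under complementation. Both properties survive composition. The same argument therefore applies, with ``bad'' meaning that the four ports are not all equal.
\end{proof}

In the second basis, take an admissible grid with some ties of the form $x_e=x_{e'}$, and choose two of its edges. Let $Z_=$ and $Z_{\ne}$ be the sums over assignments in which these two edges agree and disagree. If they are not both zero, call $\beta=Z_{\ne}/Z_=$ a \emph{coupling}.

\begin{lemma}\label{support}
\leavevmode
\begin{enumerate}
\item[(a)] If $T\not\subseteq S^1$, then $\F$ supports pinning in the first basis.
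\item[(b)] If $\F$ implements $\neq_4$, then it supports ties in the first basis.
\item[(c)] Suppose that $\F$ implements $=_4$ in the second basis. If all couplings lie in $[-1,1]$, then $\F$ has fixed phase. Otherwise $\F$ supports ties in the second basis.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first basis a splice needs no gadget. Cut an edge in each of two admissible grids and reconnect the four ports across. By parity, the two ports of each cut edge still have opposite values in every nonzero term. The two ways of reconnecting give the two kinds of tie.

(a) Powers of a field of modulus less than 1 implement a pin.

(b) Inserting ports 1 and 3 of $\neq_4$ in one edge, and ports 2 and 4 in another, ties the two edges. The orientation of the insertion selects the kind of tie. By (a) it remains to handle pins when $T\subseteq S^1$.

Tie all pinned edges to a new free loop, so that the value 0 on this loop gives the required pins. Let $Z_0$ and $Z_1$ be the two sums for this loop. We want $|Z_0|$. The environment of the loop is a limit of multiples of binary gadgets. So either $Z_0=Z_1=0$, or $Z_1/Z_0$ lies in the closure of $T$. Since $T$ is finite or dense in $S^1$, there is a fixed finite set of fields $t$ over which
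\[
1.9\,|Z_0|\le\max_t|Z_0+tZ_1|\le2|Z_0| .
\]
The oracle estimates this maximum.

(c) Inserting $=_4$ in two edges forces them to agree. Suppose that all couplings lie in $[-1,1]$. Then $Z=Z_=+Z_{\ne}$ is a nonnegative multiple of $Z_=$. Tie all edges together one at a time. By~\eqref{flip}, $Z(\Omega)$ is a nonnegative multiple of $\prod_v\hat f_v(0,\dots,0)$, so $\F$ has fixed phase.

In general, every coupling $\beta$ can be imposed between two arbitrary edges, by tying them to the two edges that define $\beta$. This uses~\eqref{flip} again. Couplings in parallel multiply. For couplings in series through a free loop, the quantities $u=(1-\beta)/(1+\beta)$ multiply.

Suppose that some coupling $\beta$ is not in $[-1,1]$. We claim that some coupling has modulus greater than 1, possibly $\infty$. If $|\beta|=1$ and $\beta$ is not real, two copies in series give $1/\Real\beta$. If $|\beta|<1$ and $\beta$ is not real, then $u$ is not real, so $\Real u^k<0$ for some $k$. Then $k$ copies in series give modulus greater than 1. This proves the claim.

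Parallel copies of such a coupling implement the tie $x_e\ne x_{e'}$. Finally, tie all pinned edges to a free loop. By~\eqref{flip} this gives exactly twice the pinned value.
\end{proof}

\section{Three Equal Pairs}\label{sec:rev}

Fix a gauge, and let $\Sy$ be the closure of the set of multiples of reversible gadgets. It is closed under permutations of $p_1,p_2,p_3$. Define the \emph{spectrum} of $p$ by
\[
(\lambda_1,\lambda_2,\lambda_3,\lambda_4)=(p_3+p_2,\ p_3-p_2,\ p_1+p_0,\ p_1-p_0).
\]
Joining ports 3 and 4 of one signature to ports 1 and 2 of another multiplies their spectra coordinatewise. Products and powers in this section refer to this operation, under which $\Sy$ is closed. The \emph{rank} of $p$ is the number of nonzero $\lambda_j$. Thus $p$ is decomposable exactly when it has rank at most one after some permutation.

For $J\subseteq\{1,2,3,4\}$, let $P_J$ have the indicator of $J$ as its spectrum. Up to scalars,
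\begin{gather*}
P_{12}=(0,0,0,1),\quad P_{34}=(0,1,0,0),\quad P_{13}=E_+,\quad P_{14}=E_-,\\
P_{23}=(1,1,-1,1),\quad P_{24}=(-1,1,-1,1).
\end{gather*}
If $J$ is the set of indices at which $p\in\Sy\setminus\{0\}$ has largest $|\lambda_j|$, then $P_J\in\Sy$. To see this, take powers along which the arguments of all nonzero $\lambda_j$ tend to zero. We call $J$ the \emph{dominant set} of $p$.

A vector is \emph{single} if it has exactly one nonzero coordinate. It is \emph{twisted} if its coordinates are $\pm1$ and $p_1,p_2,p_3$ are not all equal. An \emph{equality vector} is a single vector, a twisted vector, $E_+$ or $E_-$. Doubling a single vector gives $\neq_4$, up to a scalar and the order of ports. If a twisted vector is permuted so that $p_2=p_3$, its square is a multiple of $E_\sigma$, where $\sigma=p_0p_1p_2p_3$.

The vector $P_1$ is a pair of plain edges, so it always lies in $\Sy$. The vectors $P_2,P_3,P_4$ are also pairs of binary signatures, and they can be attached to ports 1 and 4 of any $p$. Attaching $P_2$ gives $(p_0,-p_1,-p_2,p_3)$, and attaching $P_3$ gives $(p_3,p_2,p_1,p_0)$. The resulting spectra are
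\begin{equation}\label{relabel}
(\lambda_2,\lambda_1,-\lambda_4,-\lambda_3)\qquad\text{and}\qquad(\lambda_3,-\lambda_4,\lambda_1,-\lambda_2).
\end{equation}
Changing the sign of $p_0$ exchanges the indices 3 and 4. So every statement about $P_3$ has a counterpart for $P_4$.

\begin{lemma}\label{weak}
Let $p\in\Sy$ have dominant set $\{1\}$. If $|\lambda_2|>\max(|\lambda_3|,|\lambda_4|)$, then $\Sy$ contains a single vector. If $|\lambda_3|>|\lambda_4|$ and $|\lambda_3|\ge|\lambda_2|$, then $E_+\in\Sy$. The same holds for $E_-$ with the indices 3 and 4 exchanged.
\end{lemma}

\begin{proof}
Normalize $\lambda_1=1$. Along a suitable sequence of powers, the spectrum is
\[
(1,\delta\zeta,\delta\xi,\delta\eta)+o(\delta),\qquad\delta\to0^+ .
\]
Here $\zeta,\xi,\eta\in\{0,1\}$ indicate which of $|\lambda_2|,|\lambda_3|,|\lambda_4|$ are largest. Permute such a power to $(p_0,p_3,p_1,p_2)$, raise it to the power $\lfloor r/\delta\rfloor$ for a fixed $r>0$, and let $\delta\to0$. Up to a scalar, the limit has spectrum
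\[
\bigl(e^{r(-\zeta+\xi+\eta)},\ e^{r(-\zeta-\xi-\eta)},\ e^{r(\zeta+\xi-\eta)},\ e^{r(\zeta-\xi+\eta)}\bigr).
\]
For $(\zeta,\xi,\eta)=(1,0,0)$ its dominant set is $\{3,4\}$.

Using $(p_0,p_2,p_1,p_3)$ instead changes $\zeta$ to $-\zeta$, so $\zeta$ cancels in the product of the two limits. This product has dominant set $\{1,3\}$ when $(\xi,\eta)=(1,0)$, and $\{1,4\}$ when $(\xi,\eta)=(0,1)$.
\end{proof}

It follows that \emph{if $\Sy$ contains a vector of rank two, then it contains an equality vector}. If the two nonzero $\lambda_j$ have equal modulus, take $P_J$. Otherwise the dominant set is some $\{j\}$. Then $P_j\in\Sy$, and by~\eqref{relabel} we may assume $j=1$. Now Lemma~\ref{weak} applies.

\begin{lemma}\label{rev}
Suppose that $\Sy$ contains an indecomposable vector.
\begin{enumerate}
\item[(a)] If $P_j\in\Sy$ for some $j\in\{2,3,4\}$, then $\Sy$ contains an equality vector. If $j=2$, it contains a single or twisted one.
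\item[(b)] If $\Sy$ contains no equality vector, then each of its elements is a multiple of a nonnegative combination of $(0,0,1,1)$, $(0,1,0,1)$ and $(0,1,1,0)$.
\item[(c)] If some $p\in\Sy$ has $|\lambda_2|>|\lambda_1|$, then $\Sy$ contains a single or twisted vector.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume $j\in\{2,3\}$. Let $p$ be indecomposable. For $\{k,l,m\}=\{1,2,3\}$ put
\[
\sigma_k=p_0^2+p_k^2-p_l^2-p_m^2\quad(j=2),\qquad \sigma_k=p_0p_k+p_lp_m\quad(j=3).
\]
Multiply $p$ by its image under~\eqref{relabel}. For $j=2$ the product is $(0,p_0^2-p_1^2,0,p_3^2-p_2^2)$. For $j=3$ it is $(\sigma_2,\sigma_3,\sigma_2,\sigma_3)$. In either case, exchanging its coordinates 1 and 2 gives a vector of rank two, unless $\sigma_2\sigma_3=0$.

The same holds for every permutation of $p$. So either $\Sy$ has a vector of rank two, or at least two of $\sigma_1,\sigma_2,\sigma_3$ vanish, say $\sigma_2=\sigma_3=0$. In the latter case $\lambda_1\lambda_2=\lambda_3\lambda_4=0$ if $j=2$, and $\lambda_1\lambda_3=\lambda_2\lambda_4=0$ if $j=3$. Then $p$ has rank at most two, and hence exactly two. This gives an equality vector. Attaching $P_2$ to $E_\pm$ gives a twisted vector.

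(b) Up to scalars,
\[
P_{123}=(1,1,0,2),\qquad P_{124}=(-1,1,0,2),\qquad P_{234}=(0,2,-1,1).
\]
Their permutations $(1,2,0,1)$, $(-1,2,0,1)$ and $(0,1,-1,2)$ have dominant sets $\{3\}$, $\{4\}$ and $\{2\}$. By (a), the only possible dominant sets are therefore $\{1\}$, $\{1,3,4\}$ and $\{1,2,3,4\}$. With Lemma~\ref{weak}, every nonzero element of $\Sy$ has $\lambda_1$ dominant and $|\lambda_3|=|\lambda_4|$. Applying this to all permutations gives
\[
\Real(p_k\overline{p_l})\ge0,\qquad \Real(p_0\overline{p_k})=0\qquad(1\le k,l\le3).
\]

Normalize $\lambda_1=p_2+p_3=1$. Then $\Real p_0=0$ and $\Real p_1\ge0$, and the same holds for every power of $p$. So $\Real\lambda_3^m=\Real\lambda_4^m\ge0$ for all $m\ge1$. This forces $\lambda_3=\lambda_4\in[0,1]$. Thus $p_0=0$ and $p_1/(p_2+p_3)\in[0,1]$. By permuting, $p_k/(p_1+p_2+p_3)\in[0,\frac12]$ for each $k$, which is the assertion.

(c) The dominant set $J$ of $p$ does not contain 1. If $|J|=2$, then $P_J$ is single or twisted. If $J=\{2\}$ or $J=\{2,3,4\}$, then $P_2\in\Sy$ and (a) applies.

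Let $J=\{3\}$; the case $J=\{4\}$ is symmetric. Then $P_3\in\Sy$. By~\eqref{relabel} there is a vector with dominant set $\{1\}$ whose fourth spectral value has larger modulus than its third. Lemma~\ref{weak} gives a single vector or $E_-$. Attaching $P_3$ to $E_-$ gives the twisted vector $(1,1,1,-1)$.
\end{proof}

\section{All Fields on the Unit Circle}\label{sec:circle}

In this section $T\subseteq S^1$. So $T$ is a finite cyclic group or is dense in $S^1$.

\subsection{The Shape of a Gadget}

Part of the next lemma appears in~\cite[Section 4]{CF}.

\begin{lemma}\label{shape}
Every 4-ary gadget has $|b|=|y|$, $|c|=|z|$ and $|d|=|w|$. More precisely:
\begin{enumerate}
\item[(a)] If $|T|\ge3$, then the nonzero numbers among $\pi_1,\pi_2,\pi_3$ have the same argument.
\item[(b)] If $|T|\le2$, then $(y,z,w)=\epsilon(b,c,d)$ for some $\epsilon\in T$.
\end{enumerate}
For any two 4-ary gadgets $g$ and $h$ we have $|a_gx_h|=|x_ga_h|$. If $T=\{1\}$, then $a_gx_h=x_ga_h$.
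\end{lemma}

\begin{proof}
Close ports 3 and 4, or ports 1 and 2, through a field $t$. This gives the binary gadgets $(ct+d,\,wt+z)$ and $(ct+w,\,dt+z)$. In each, the two entries have equal modulus.

(a) A real trigonometric polynomial of degree one with three zeros on $S^1$ vanishes identically. Hence
\[
c\bar d=w\bar z,\qquad |c|^2+|d|^2=|w|^2+|z|^2,\qquad |c|^2+|w|^2=|d|^2+|z|^2 .
\]
So $|c|=|z|$, $|d|=|w|$ and $\pi_2|\pi_3|=\pi_3|\pi_2|$. Permute the ports for the other pairs.

(b) If $T=\{1\}$, then $c+d=w+z$ and $c+w=d+z$, so $c=z$ and $d=w$. Let $T=\{\pm1\}$, and write $c=u+u'$, $z=u-u'$, $d=v+v'$, $w=v-v'$. Each of the four binary gadgets has equal or opposite entries. This says that $(u\pm v)(u'\pm v')=0$ for all four choices of signs. So $u=v=0$ or $u'=v'=0$. Applying this to every two inner pairs proves (b).

Finally, join ports 3 and 4 of $g$ to the same ports of $h$, with a field $t$ on one of the two edges. The result has the inner pair $(a_gx_h+t\,b_gy_h,\ y_gb_h+t\,x_ga_h)$. If $T=\{1\}$, these two entries are equal. Otherwise, equate their squared moduli and average over $t$ in the closure of $T$.
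\end{proof}

\paragraph{Normalizing the outer pair.}
Suppose that some gadget has $ax\ne0$. By Lemma~\ref{shape} we can choose the gauge so that all gadgets have $|a|=|x|$, and even $a=x$ if $T=\{1\}$.

Otherwise one of the two outer entries, say $x$, vanishes for all gadgets. Let $g^\circ$ be $g$ with its entry $a$ set to zero. Then $g^\circ$ is a linear combination of gadgets made of two edges with fields. Indeed, such gadgets span all inner entries if $|T|\ge2$, and all reversible inner entries if $T=\{1\}$. Now replace copies of gadgets $g$ by $g^\circ$ in a grid, one at a time. The environment of the copy being replaced is a linear combination of gadgets, so its entry $x$ is zero. Hence the value of the grid does not change. We may therefore use $g^\circ$ in place of $g$ everywhere, including in the definitions of $\Q$ and $\Sy$.

From now on, then, the two entries of \emph{every} pair have equal modulus. If $T=\{1\}$, all 4-ary gadgets are reversible.

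\begin{lemma}\label{two}
Suppose that $\neq_4\,\notin\Q$, and let $g\in\Q$.
\begin{enumerate}
\item[(a)] If $g\ne0$, then at least two of its products $\pi_j$ are nonzero. If exactly two are nonzero, then they are equal and $g$ is decomposable.
\item[(b)] If $-1$ lies in the closure of $T$, then $(\pi_0-\pi_1)^2=(\pi_2-\pi_3)^2$ for every order of the ports.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) All doublings here use $t_1=t_2=1$. If exactly one product is nonzero, doubling gives a multiple of $\neq_4$, up to the order of ports.

Let exactly two products $\pi,\pi'$ be nonzero, and suppose first that $|\pi|\ne|\pi'|$. Order the ports so that one is among $\pi_0,\pi_1$ and the other is among $\pi_2,\pi_3$. Doubling gives the two pairs $(\pi,\pi)$ and $(\pi',\pi')$, so it squares the products. Repeating this converges to a multiple of $\neq_4$.

Suppose that $|\pi|=|\pi'|$ and $\pi\ne\pi'$. Order the ports so that they are $\pi_0,\pi_1$ or $\pi_2,\pi_3$. Doubling gives the products $4\pi\pi'$ and $(\pi+\pi')^2$. These have different moduli, so one of the previous cases applies.

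Hence $\pi=\pi'$. Then $M(g)$ has rank one for a suitable order of the ports.

(b) Double with $t_1=-1$ and $t_2=1$. By~\eqref{double} the products are $0$, $-(\pi_0-\pi_1)^2$, $0$ and $-(\pi_2-\pi_3)^2$. Apply (a).
\end{proof}

\begin{lemma}\label{three}
Suppose that $\neq_4\,\notin\Q$ and $|T|\ge3$. Then every inner matrix of a gadget is degenerate. If $T$ is finite and $g$ is an indecomposable gadget, then $T=\{\pm1,\pm\ii\}$, and $g$ becomes a multiple of $E_+$ after attaching fields from $T$ and changing the gauge.
\end{lemma}

\begin{proof}
A nondegenerate inner matrix has $\pi_2\pi_3\ne0$ and $\pi_2\ne\pi_3$. Suppose that there is one.

Let $T$ be infinite. By Lemma~\ref{two}(b), $\Delta=(\pi_0-\pi_1)^2=(\pi_2-\pi_3)^2$ is nonzero. Double with $t_1=t$ and $t_2=1/t$. Then $\pi_1'=\pi_0'+\Delta$ and $\pi_3'=\pi_2'+\Delta$. Lemma~\ref{two}(b) also gives $(\pi_0'-\pi_3')^2=(\pi_1'-\pi_2')^2$, and so $\pi_0'=\pi_2'$. This is impossible for all $t\in T$, since $\pi_0'$ is constant and $\pi_2'=\pi_2\pi_3(t+1/t)^2$ is not.

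Let $T$ be finite. The M\"obius transformation $(ct+d)/(wt+z)$ permutes $T$, and so it preserves $S^1$. It preserves or reverses the cyclic order of $T$, so it agrees on $T$ with a rotation or a reflection. As $|T|\ge3$, it equals that map. This contradicts $cd\ne0$.

This proves the first assertion. In particular, the nonzero inner products of any gadget are equal.

Now let $T$ be finite and let $g$ be indecomposable. By Lemma~\ref{two}(a) it has at least two nonzero inner pairs. Normalize so that $\pi_2=\pi_3=1$ and $\pi_1\in\{0,1\}$. By the first assertion, every doubling with $t_1+t_2\ne0$ has $\pi_1'\in\{0,(t_1+t_2)^2\}$.

Suppose that $|T|\ne4$, and let $\zeta$ generate $T$. Then $(\zeta+1/\zeta)^2\notin\{0,4\}$. The choices $(t_1,t_2)=(1,1)$ and $(\zeta,1/\zeta)$ both give $\pi_1'=(\pi_0+\pi_1)^2$. Hence $\pi_0=-\pi_1$. The choice $(\zeta,\zeta)$ then gives $-\pi_1^2(1-s)^2\in\{0,4s\}$, where $s=\zeta^2\ne\pm1$. So $\pi_0=\pi_1=0$ and $g$ is decomposable, a contradiction.

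Thus $|T|=4$, and Lemma~\ref{two}(b) gives $\pi_0=\pi_1$. As $g$ is indecomposable, all four products equal 1. It follows that $g(u)=\kappa\prod_jt_j^{u_j}$ on the strings of even weight, for some nonzero $\kappa,t_1,\dots,t_4$. Close two ports of $g$ through a field in $T$ that makes the result nonzero. This shows that the ratio $t_i/t_j$ of the other two ports lies in $T$. Attaching fields makes all $t_j$ equal, and a gauge transformation makes them 1.
\end{proof}

\subsection{When There Is No Equality}

\begin{lemma}\label{dense}
If $T$ is infinite and every inner matrix of a gadget is degenerate, then $\F$ is robust.
\end{lemma}

\begin{proof}
Let $Z(\Omega)\ne0$; otherwise the oracle gives the answer. The table of two edges is the inner matrix of their environment, so Lemma~\ref{factor} applies. The environment of each single edge is a field in $S^1$. Hence every edge belongs to a binomial, and the two coefficients of each binomial have equal modulus.

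Put fields $t$ and $t'$ on edges $e$ and $e'$. Up to a positive constant, $|Z|$ is one of
\[
|1+\rho t|\,|1+\rho't'|,\qquad |1+\rho tt'|,\qquad |1+\rho t/t'|\qquad(\rho,\rho'\in S^1).
\]
These correspond to edges in different binomials, edges that always agree, and edges that always disagree. When normalized to have maximum 1, the three families of functions are compact and pairwise disjoint. Since $T$ is dense in $S^1$, a fixed finite set of tests at a fixed accuracy distinguishes them.

We thus learn the classes $C$ of edges that share a binomial, and the relative values inside each class. Any assignment $\sigma$ consistent with these relative values has a nonzero term $w(\sigma)$. If $\sigma^C$ denotes $\sigma$ flipped on $C$, then
\[
Z(\Omega)=w(\sigma)\prod_C\bigl(1+w(\sigma^C)/w(\sigma)\bigr).\qedhere
\]
\end{proof}

\begin{lemma}\label{decomp}
If $T$ is finite and every 4-ary gadget is decomposable, then $\F$ is robust.
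\end{lemma}

\begin{proof}
A nonzero 4-ary gadget has exactly two nonzero pairs, and their products are equal. Scale it so that both products are 1. Its four nonzero entries then have modulus 1.

We first show that there are only finitely many such gadgets. Closing one port of each binary factor with an edge shows that the ratio within each nonzero inner pair lies in $T$. Suppose that $g$ and $h$ both have nonzero outer pairs. Order their ports so that $b=y=0$, and join them as in Lemma~\ref{shape}. This gives the inner pair $(a_gx_h,x_ga_h)$, so only finitely many ratios $a/x$ occur. The two ratios determine the gadget up to signs.

Joining all ports of $g$ to those of $h$ gives
\[
\langle g,h\rangle=\sum_sg(s)h(\bar s)=\sum_sg(s)\overline{h(s)} .
\]
By the Cauchy--Schwarz inequality, its modulus is maximal exactly when $h$ is proportional to $g$. So the oracle identifies, up to a scalar, any nonzero environment $g$ of two edges. We then know exactly the factor by which $Z$ changes when these two edges are replaced by any $h$.

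Let $Z(\Omega)\ne0$. Pair up the ports within each vertex, and pair up the remaining ports of the vertices of odd degree arbitrarily. For each pair $u,v$ not already joined, cut the edges at $u$ and $v$. Insert a gadget $h$ with $\langle g,h\rangle\ne0$, one of whose binary factors joins $u$ to $v$.

Such an $h$ exists. If a factor of $g$ joins $u$ to $v$, take $h=g$. Otherwise two plain edges close the factors of $g$ into one cycle with two terms of equal modulus. A field from $T$ on one of these edges makes the two terms equal.

At the end, split the inserted gadgets into their binary factors. Every component then has at most two original vertices and bounded size, or is a cycle of binary signatures. We evaluate the final grid directly and divide by the known factors.
\end{proof}

\begin{lemma}\label{six}
Suppose that $T=\{1\}$, that some 4-ary gadget $h$ is indecomposable, and that $\Sy$ contains no equality vector. Then $\F$ has fixed phase.
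\end{lemma}

\begin{proof}
The three vectors in Lemma~\ref{rev}(b) are the three ways to join four ports by two plain edges. So a multiple of $h$ is a nonnegative combination of these pairings, with at least two positive coefficients. The same lemma applies to every environment. Hence, in any grid, the three ways of pairing the ports of two edges give values whose nonzero members have the same argument.

Consider a grid with some marked copies of $h$, and expand each copy into pairings. We claim that all nonzero summands have the same argument. Expand one copy first. The nonzero values among the resulting grids have the same argument. By induction, each of these values is a sum without cancellation. This proves the claim.

Let $\Omega$ and $\Omega'$ have the same vertices. Their edge sets differ by a permutation of the ports, which is a product of transpositions. Insert one copy of $h$ for each transposition, with its ports ordered so that both the identity and the transposition have positive coefficients. Positive multiples of $Z(\Omega)$ and $Z(\Omega')$ then occur among the summands. So $Z(\Omega)\overline{Z(\Omega')}\ge0$.
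\end{proof}

\section{Proof of the Main Theorem}

By Lemma~\ref{pin}, a set that supports pinning in either basis is robust or sign-free. Cases I and II therefore follow from Lemmas~\ref{k4} and~\ref{support}. By the same lemmas, we are also done if, in some gauge, $\Sy$ contains $E_+$ or $E_-$.

Consider Case III, so $T\subseteq S^1$ and $\neq_4\,\notin\Q$. If $T$ is infinite, then $\F$ is robust by Lemmas~\ref{three} and~\ref{dense}. If $T$ is finite and all 4-ary gadgets are decomposable, then $\F$ is robust by Lemma~\ref{decomp}. So let $T$ be finite and let $g$ be an indecomposable gadget.

\begin{itemize}
\item If $|T|\ge3$, then $E_+\in\Sy$ in a suitable gauge, by Lemma~\ref{three}.
\item If $T=\{\pm1\}$, then by Lemma~\ref{shape} we can make $g$ reversible by a gauge transformation, after attaching the field $-1$ to one port if necessary. Two fields $-1$ give $P_2\in\Sy$. By Lemma~\ref{rev}(a), $\Sy$ contains a single or twisted vector. It is not single, since $\neq_4\,\notin\Q$. So $E_+$ or $E_-$ lies in $\Sy$.
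\item Let $T=\{1\}$. If $\Sy$ contains an equality vector, then again $E_+$ or $E_-$ lies in $\Sy$. Otherwise $\F$ has fixed phase by Lemma~\ref{six}.
\end{itemize}
This proves Theorem~\ref{main}.\qed

\section{The Eight-Vertex Model}

\begin{lemma}\label{np}
If $\F$ supports ties in some basis and is not robust, then it is cancellation-free in that basis and $\Norm(\F)$ is NP-hard.
\end{lemma}

\begin{proof}
By Lemma~\ref{pin}, $U\subseteq[0,\infty]$ and some table $K$ is nondegenerate. The proof of Lemma~\ref{pin}(a) applies to every network, so after scaling we have $K\ge0$. The matrix $L=KK^{\sf T}$ has positive entries and positive determinant. Using ties, we can impose the weight $L(u,\bar v)L(\bar u,v)$ on any two free loops $u$ and $v$. This weight is $L_{00}L_{11}$ if $u\ne v$, and the smaller value $L_{01}^2$ if $u=v$.

Given a graph on $n$ vertices, take a free loop for each vertex and impose this weight $Cn$ times on each edge, where $C$ is a large constant. An estimate of the partition function determines the size of a maximum cut.
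\end{proof}

\begin{lemma}\label{list}
Let $f$ have the form~\eqref{matrix}, with some nonzero inner entry.
\begin{enumerate}
\item[(a)] If $f$ is cancellation-free in the first basis, then it is nonnegative.
\item[(b)] Suppose that $(y,z,w,x)=\epsilon(b,c,d,a)$ with $\epsilon=\pm1$. Then $f$ is cancellation-free in the second basis if and only if a nonzero multiple of $\hat f$ is real and satisfies (H1), (H2) or (H3).
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A grid with one vertex has the four entries of an inner matrix as its terms. So after scaling all inner entries are nonnegative, and $f(s)>0$ for some $s$ of weight two. Join two copies of $f$ by a permutation of ports that takes $\bar s$ to $s$. Both $f(s)^2$ and $ax$ are terms of this grid, so $ax\ge0$.

(b) Suppose that $f$ is cancellation-free. Joining two copies port by port gives the terms $\hat f(s)^2$. So $\hat f$ is real after scaling.

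Let $\epsilon=1$. If $A\ne0$, the grids with one vertex show that $AB,AC,AD\ge0$, which gives (H1). If $A=0$ and $BCD\ne0$, join two copies with ports 3 and 4 exchanged. The terms $B^2$ and $CD$ occur, so $CD>0$. Likewise $BC>0$, which gives (H1). The remaining case is (H2).

Let $\epsilon=-1$. Join two copies at ports $i$ and $j$, and close the other two ports of each copy by a loop. The terms $v_i^2$ and $-v_iv_j$ occur, which gives (H3).

Conversely, (H1) is clearly sufficient. Under (H2) we may order the ports so that $\hat f$ is supported on $x_1\ne x_2$, $x_3\ne x_4$, and its sign is constant or $\pm(-1)^{x_1+x_3}$. Under (H3), at most two of the $v_j$ are nonzero. We may order the ports so that the support lies in $x_1\ne x_2$, $x_3=x_4$, and the sign is $\pm(-1)^{x_1}$.

In both cases, pair ports 1 and 2, and ports 3 and 4, at every vertex. This splits the edges into circuits, and any two nonzero terms differ by flipping some circuits. If there is a nonzero term, each circuit passes through an even number of disequalities. Flipping a circuit changes the sign once for each of these, or not at all when the sign is constant. So all nonzero terms have the same sign.
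\end{proof}

\begin{proof}[Proof of Theorem~\ref{eight}]
If $f$ is nonnegative or lies in $\mathcal H$, then it is cancellation-free in one of the bases, for a suitable choice of $a$ and $x$. The upper bound follows from~\cite{St}.

If $f$ is robust, then $\Norm(f)$ is \#P-hard by~\cite{CF}, and both hardness assertions hold. So assume that $f$ is not robust. We may take $a=x=0$ if $ax=0$. Since $f$ is outside the tractable classes, it is indecomposable and has a nonzero inner entry.

\emph{Step 1: either $f$ is nonnegative, or $f\in\mathcal H$ and $\Norm(f)$ is NP-hard.}
If $f$ supports pinning in the first basis, then it is nonnegative by Lemmas~\ref{pin} and~\ref{list}(a). Otherwise we are in Case III, and $T$ is finite by Lemmas~\ref{three} and~\ref{dense}. If $|T|\ge3$, then Lemma~\ref{three} shows that $f$ is affine after a gauge transformation, which is excluded. So $(y,z,w)=\epsilon(b,c,d)$ with $\epsilon\in T$, and we choose the gauge with $x=\epsilon a$. The set $\Sy$ contains an indecomposable vector and no single vector.

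Suppose that $\Sy$ contains a twisted vector. After changing the signs of $a$ and $x$ if necessary, its coordinates have product 1. Then $E_+\in\Sy$, and by~\eqref{hat} the twisted vector has $A=0$. Gadgets close to it give a coupling of modulus greater than 1. By Lemma~\ref{support}(c), $f$ supports ties in the second basis. Lemmas~\ref{np} and~\ref{list}(b) show that $f\in\mathcal H$ and that $\Norm(f)$ is NP-hard.

Suppose that $\Sy$ contains no twisted vector. Then $T=\{1\}$ by Lemma~\ref{rev}(a), so $f=(p_0,p_1,p_2,p_3)$ is reversible. If $\Sy$ contains no equality vector, then $f$ is nonnegative by Lemma~\ref{rev}(b). Otherwise we may assume that $E_+\in\Sy$. If some coupling is outside $[-1,1]$, we conclude as in the previous paragraph. If all couplings lie in $[-1,1]$, then the grids with one vertex show that $A\ne0$ and that $B/A$, $C/A$ and $D/A$ are real. So $f$ is real after scaling. By Lemma~\ref{rev}(c), $|p_k-p_l|\le|p_k+p_l|$ for all $k,l\in\{1,2,3\}$. Hence $p_1,p_2,p_3$ have a common sign, and $f$ is nonnegative.

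\emph{Step 2: if $f$ is nonnegative and not disordered, then $\Norm(f)$ is NP-hard.}
Scale $f$ to have nonnegative entries, with $a=x$. We claim that $p=(\sqrt{\pi_0},\dots,\sqrt{\pi_3})$ lies in $\Q$. If $T=\{1\}$, then $p=f$. Otherwise $T\not\subseteq S^1$, since $T\subseteq[0,\infty]$. By Lemma~\ref{pin}, every positive number is then a limit of fields. Positive fields with product 1 on the four ports preserve $a$, $x$ and all $\pi_j$. They rescale $b/y$, $c/z$ and $d/w$ independently. So we can equalize each inner pair whose product is nonzero, and send the other inner pairs to zero. This proves the claim.

The arguments of Section~\ref{sec:rev} apply to the reversible elements of $\Q$. Order the ports so that the coordinate of $p$ that exceeds the sum of the others is $p_0$ or $p_1$. Then
\[
|\lambda_3|\ge|\lambda_4|>|\lambda_1|\ge|\lambda_2| .
\]
If $|\lambda_3|=|\lambda_4|$, we obtain the single vector $P_{34}$. Otherwise we obtain $P_3$, and then~\eqref{relabel} and Lemma~\ref{weak} give a single vector. In both cases $\neq_4\,\in\Q$. Lemmas~\ref{k4}, \ref{support}(b) and~\ref{np} now give NP-hardness.
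\end{proof}

\section{A Sample of Problems}

\noindent\textbf{Problem:} Signed Eulerian orientations of 4-regular graphs, with the reversible signature $(0,1,1,-1)$.

Its support has six points and no inner entry vanishes, so exact computation is \#P-hard~\cite{CF}. It is not nonnegative. Since $(A,B,C,D)=\frac12(1,-1,-1,3)$, it is not in $\mathcal H$. So approximating the modulus is \#P-hard.

\medskip
\noindent\textbf{Problem:} The eight-vertex model $(1,1,1,t)$, for algebraic $t\ne\pm1$.

After a permutation of ports this is a redundant signature whose compressed matrix has full rank. So exact computation is \#P-hard for every such $t$~\cite{CGW,CF}. Approximation separates these points.
\begin{itemize}
\item For $0\le t\le3$ the model is nonnegative and disordered. For $0\le t\le\sqrt3$ it has an FPRAS~\cite{CL,OAI}.
\item For $t>3$ approximation is NP-hard, and it is possible with an NP oracle.
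\item For $-1<t<0$ the same holds, although one weight is negative. The choice $a=x=-1$ gives $(A,B,C,D)=\frac12(1+t,1+t,1+t,3-t)$, which satisfies (H1).
\item For $t<-1$, and for every non-real $t$, approximation is \#P-hard.
\end{itemize}

\medskip
\noindent\textbf{Problem:} The Ising model with edge weight $\beta$, that is, $(A,B,C,D)=(1,\beta,0,0)$.

In the first basis this is $\frac12(1-\beta,1-\beta,1+\beta,1+\beta)$. Exact computation is \#P-hard unless $\beta\in\{0,\pm1,\pm\ii\}$. Theorem~\ref{eight} shows that approximating the modulus is \#P-hard for $\beta<-1$ and for all non-real $\beta\ne\pm\ii$. This recovers the corresponding results of~\cite{GG,GGH}.

\begin{thebibliography}{99}
\bibitem{BGGS} I. Bez\'akov\'a, A. Galanis, L. A. Goldberg and D. \v{S}tefankovi\v{c}. Inapproximability of the independent set polynomial in the complex plane. \emph{SIAM J. Comput.} 49(5), 2020.
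\bibitem{CF} J.-Y. Cai and Z. Fu. Complexity classification of the eight-vertex model. arXiv:1702.07938.
\bibitem{CGW} J.-Y. Cai, H. Guo and T. Williams. A complete dichotomy rises from the capture of vanishing signatures. \emph{SIAM J. Comput.} 45(5), 2016.
\bibitem{CL} J.-Y. Cai and T. Liu. Counting perfect matchings and the eight-vertex model. arXiv:1904.10493.
\bibitem{CLLY} J.-Y. Cai, T. Liu, P. Lu and J. Yu. Approximability of the eight-vertex model. arXiv:1811.03126.
\bibitem{ChL} X. Chen and K. Liu. An FPRAS for counting common bases of two matroids. arXiv:2610.06724.
\bibitem{FCST} A. Fan, J.-Y. Cai, S. Shao and Z. Tang. New planar algorithms and a full complexity classification of the eight-vertex model. arXiv:2602.11292.
\bibitem{GGH} A. Galanis, L. A. Goldberg and A. Herrera-Poyatos. The complexity of approximating the complex-valued Potts model. \emph{Comput. Complexity} 31, 2022.
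\bibitem{GG} L. A. Goldberg and H. Guo. The complexity of approximating complex-valued Ising and Tutte partition functions. \emph{Comput. Complexity} 26, 2017.
\bibitem{GJ} L. A. Goldberg and M. Jerrum. The complexity of computing the sign of the Tutte polynomial. \emph{SIAM J. Comput.} 43(6), 2014.
\bibitem{KLL} R. Kannan, A. K. Lenstra and L. Lov\'asz. Polynomial factorization and nonrandomness of bits of algebraic and some transcendental numbers. \emph{Math. Comp.} 50, 1988.
\bibitem{LMW} C. Liu, B. Meng and J. Wang. A full complexity dichotomy for complex-valued Boolean Holant problems. arXiv:2610.00081.
\bibitem{OAI} OpenAI. A fully polynomial randomized approximation scheme for perfect matchings in general graphs. Preprint, github.com/openai/math, 2026.
\bibitem{SC} S. Shao and J.-Y. Cai. A dichotomy for real Boolean Holant problems. \emph{FOCS} 2020.
\bibitem{SV} A. Shpilka and I. Volkovich. On the relation between polynomial identity testing and finding variable disjoint factors. \emph{ICALP} 2010.
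\bibitem{St} L. Stockmeyer. On approximation algorithms for \#P. \emph{SIAM J. Comput.} 14(4), 1985.
\end{thebibliography}
\end{document}
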